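\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oo}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Gc}{\mathcal G}
\newcommand{\p}{\mathfrak p}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\Qf}{\mathfrak Q}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Br}{\mathrm{Br}}
\newtheorem{itheorem}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\title{\bf\boldmath Completely split primes in infinite $p$-class field towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a finite prime of a number field can split completely in the whole Hilbert $p$-class field tower, although this tower is infinite. Examples exist for every regular prime $p$, with any prescribed finite set of split primes. In particular, given finitely many prime numbers, there is a number field with an infinite $2$-class field tower in which all of them split completely.
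\end{abstract}

\section{Introduction}

Let $K$ be a number field and $p$ a prime number. The $p$-class field tower $K_\varnothing(p)$ is the maximal everywhere unramified pro-$p$-extension of $K$. Golod and \v Safarevi\v c showed that it can be infinite. This paper concerns the decomposition of finite primes in such a tower.

Ihara \cite{Ih} asked how many primes can split completely in an infinite unramified Galois extension. The following is known.
\begin{itemize}
\item The sum of $\log N\p/(N\p-1)$ over these primes converges \cite{Ih}.
\item For a finite set $T$, the maximal subextension of $K_\varnothing(p)$ in which $T$ splits completely can be infinite, by the Golod-\v Safarevi\v c inequality.
\item There are infinite subextensions of $p$-class field towers in which infinitely many primes split completely (Hajir, Maire and Ramakrishna \cite{HMR1}; see also \cite{HM}).
\end{itemize}

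In these examples the splitting is imposed: one divides $\Gal(K_\varnothing(p)|K)$ by Frobenius elements and shows that the quotient is still infinite. This says nothing about the Frobenius elements themselves. A prime splits completely in $K_\varnothing(p)$ only if, in each of the infinitely many layers, its prolongations have order prime to $p$ in the class group. \v Cebotarev's theorem can arrange this for finitely many layers at a time. To our knowledge, the following question was open for every $p$.

\begin{question}
Can a finite prime of $K$ split completely in $K_\varnothing(p)$ when $K_\varnothing(p)|K$ is infinite?
\end{question}

We show that it can, and that the split primes may be prescribed.

\begin{itheorem}\label{main}
Let $k$ be a totally imaginary number field which contains the $p$-th roots of unity and has class number prime to $p$. Let $T$ be a finite set of primes of $k$. Then there is a finite extension $K|k$ such that
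\begin{itemize}
\item[\rm (i)] the $p$-class field tower $K_\varnothing(p)|K$ is infinite,
\item[\rm (ii)] every prime in $T$ splits completely in $K_\varnothing(p)|k$.
\end{itemize}
\end{itheorem}

This has two immediate consequences.

\begin{itheorem}\label{cyclo}
Let $p$ be an odd prime such that $\Q(\mu_p)$ has a finite $p$-class field tower, for instance a regular prime. For every finite set $T$ of prime numbers there is a number field $K$ with infinite $p$-class field tower such that all primes of $K$ above $T$ split completely in $K_\varnothing(p)|K$.
\end{itheorem}

\begin{itheorem}\label{two}
For every finite set $T$ of prime numbers there is a number field $K$ with infinite $2$-class field tower such that every prime in $T$ splits completely in $K_\varnothing(2)|\Q$.
\end{itheorem}

\noindent{\bf Remarks:} 1. The set $T$ may contain primes dividing $p$.

\smallskip\noindent
2. Theorem~\ref{cyclo} also applies to irregular primes for which the $p$-class group of $\Q(\mu_p)$ is cyclic. We obtain nothing for a prime $p$ such that $\Q(\mu_p)$ has an infinite $p$-class field tower.

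\smallskip\noindent
3. The field $K$ depends on $T$. We do not decide whether infinitely many primes can split completely in one infinite $p$-class field tower.

\bigskip
The proof starts from an infinite pro-$p$-covering of the projective line in which the point $\infty$ splits completely. The fibre over a point $t$ of a number field is then split at every prime at which $t$ is close to $\infty$. We choose the number field and the point so that this fibre is a whole $p$-class field tower.

Several ingredients come from earlier work. Keller and Pagano \cite{KeP} and Chenal \cite{Ch} applied the Golod-\v Safarevi\v c inequality to fundamental groups of arithmetic surfaces; as in \cite{KeP}, we use a curve with few bad primes. Coverings whose branch points lie in $p$-adically close pairs go back to Harbater \cite{Ha} and Pop \cite{Po}. Enlarging the unit group in order to exclude unwanted extensions is the method by which Ozaki \cite{Oz} realized all finite $p$-groups as tower groups; see also \cite{HMR2} and, for finite towers with splitting conditions, \cite{MS}. Auxiliary primes are chosen with respect to the Kummer field of the units and serve to evaluate cup-products locally, as in \cite{Sch}, \S6. The remaining ramified primes are controlled by a theorem of Kai \cite{Ka}, which Koymans and Pagano \cite{KoP} used in a similar way for Selmer groups.

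\medskip
The covering is defined in section~\ref{cov} and shown to be infinite in section~\ref{coh}. In section~\ref{units} we construct the field over which we specialize. After recalling Kai's theorem in section~\ref{review}, we determine the specialized extension in section~\ref{exist}. The three theorems are deduced in the last section.

\section{Coverings of the projective line}\label{cov}

Until the last section, $k$ and $T$ are as in Theorem~\ref{main}. The word `prime' means finite prime, and $S_p$ is the set of primes dividing $p$. A set of primes of $k$ and the set of its prolongations to an extension field are denoted by the same letter. We write $G_E$ for the absolute Galois group of a field $E\supset k$, and $\kappa_g\colon G_E\to\mu_p$ for the Kummer character of $g\in E^\times$. For a pro-$p$-group $G$ we put $H^i(G)=H^i(G,\mu_p)$, with trivial action, and $h^i(G)=\dim_{\F_p}H^i(G)$.

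Let $m\geq1$ be an integer, to be chosen large. We put $d=p^m$, $s=m+p+6$ and
\[
a_i=i,\qquad b_i=i+p^s,\qquad f_i=\frac{z-b_i}{z-a_i}\in k(z)\qquad(i=1,\dots,d).
\]
We use the following notation.
\begin{tabbing}
\quad\=$k_\Sigma^{el}$\qquad\=\kill
\>$B$\>the set of the $2d$ points $a_i$, $b_i$\\
\>$U$\>the curve $\PP^1_k\smallsetminus B$\\
\>$\Sigma$\>the set of primes of $k$ of residue characteristic at most $2p^s$\\
\>$G_\Sigma$\>the Galois group of the maximal $p$-extension of $k$ unramified outside $\Sigma$\\
\>$k_\Sigma^{el}$\>the maximal elementary abelian subextension of this extension\\
\>$n$\>$=h^1(G_\Sigma)$.
\end{tabbing}
The set $\Sigma$ contains $S_p$, and the points of $B\cup\{\infty\}$ remain distinct modulo every prime outside $\Sigma$. By Kummer theory, $n=\#\Sigma+[k:\Q]/2$. As $2p^s=2p^{p+6}d$, \v Ceby\v sev's estimate for the number of primes gives
\begin{equation}\label{few}
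n=o(d)\qquad(m\to\infty).
\end{equation}

Let $v\in S_p$, with absolute value normalized by $|p|=p^{-1}$, and put $r=p^{-(m+p+3)}$. The rigid projective line over $k_v$ is covered by the connected affinoids
\[
D_{v,i}=\{|z-a_i|\leq r\},\qquad W_v=\{|z-a_i|\geq r\text{ for all }i\}.
\]
Since $|a_i-a_j|>p^{-m}$ for $i\neq j$, the discs $D_{v,i}$ are disjoint. The affinoid $W_v$ contains $\infty$ and no point of $B$. We denote by $\M(X)$ the field of meromorphic functions on a connected affinoid $X$.

By the binomial series, $1+h$ is a $p$-th power whenever $|h|\leq p^{-3}$. Hence $f_i=1-p^s/(z-a_i)$ is a $p$-th power on $W_v$ and on $D_{v,j}$ for $j\neq i$. Consider the subset
\[
A_{v,i}=\{t\in k_v\mid r\leq|t-a_i|\leq p^{-(m+3)}\}
\]
of $W_v(k_v)$. For $t\in A_{v,i}$ we have, modulo $k_v^{\times p}$,
\begin{equation}\label{annulus}
t-b_i\equiv t-a_i,\qquad t-b_j\equiv t-a_j\equiv a_i-a_j\quad(j\neq i).
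\end{equation}
As $t$ varies in $A_{v,i}$, the element $t-a_i$ runs through all classes of $k_v^\times/k_v^{\times p}$.

\begin{definition}
Let $\varphi$ be a continuous homomorphism from $G_{k(z)}$ to a pro-$p$-group. We say that $\varphi$ is
\begin{itemize}
\item[\rm (i)] {\bf normalized} if it is unramified outside $B$ and trivial on the decomposition groups at $\infty$,
\item[\rm (ii)] {\bf good at} $v\in S_p$ if it is trivial on the absolute Galois groups of $\M(W_v)$ and of the fields $\M(D_{v,i})(\sqrt[p]{f_i})$, $i=1,\dots,d$.
\end{itemize}
We denote by $\rho\colon G_{k(z)}\to\Gamma$ the largest pro-$p$-quotient which is normalized and good at all $v\in S_p$.
\end{definition}

The normalized characters with values in $\mu_p$ are the $\kappa_g$ with $g$ in the group
\[
\Gc=\Big\{\prod_{c\in B}(z-c)^{n_c}\ \Big|\ n_c\in\F_p,\ \sum_c n_c=0\Big\}\subset k(z)^\times/k(z)^{\times p}.
\]
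We define $\nu=(\nu_1,\dots,\nu_d)\colon\Gc\to\F_p^d$ by $\nu_i(g)=n_{a_i}+n_{b_i}$. The kernel of $\nu$ has the basis $f_1,\dots,f_d$.

\begin{lemma}\label{h1}
Let $g\in\Gc$ and $v\in S_p$. Then $\kappa_g$ is good at $v$ if and only if $\nu(g)=0$. In particular, the $\kappa_{f_i}$ form a basis of $H^1(\Gamma)$. The inertia groups in $\Gamma$ of the points of $B$ have order $p$.
\end{lemma}

\begin{proof}
The characters $\kappa_{f_i}$ are good at $v$ by the remarks above. Conversely, if $g$ is a $p$-th power in $\M(W_v)$, then $g(t)\in k_v^{\times p}$ for all $t\in A_{v,i}$. By (\ref{annulus}), the class of $g(t)$ is a constant times $(t-a_i)^{\nu_i(g)}$, so $\nu_i(g)=0$. The inertia groups at $a_i$ and $b_i$ have order at most $p$ by the condition on $D_{v,i}$, and $\kappa_{f_i}$ is nontrivial on them.
\end{proof}

A normalized $\varphi$ is a homomorphism on $\pi_1(U)$. For a finite extension $L|k$ and $t\in L\smallsetminus B$ it has a specialization $\varphi_t$, a homomorphism on $G_L$ defined up to conjugation. We need its local behaviour.

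Let $\mathcal U$ be the complement of $B$ in the projective line over $\Oo_{k,\Sigma}$. By Grothendieck's specialization theory (\cite{SGA1}, XIII), the groups $\pi_1(U)$ and $\pi_1(\mathcal U)$ become
\[
\pi_1(U_{\bar k})(p)\rtimes G_k\qquad\text{and}\qquad\pi_1(U_{\bar k})(p)\rtimes\pi_1(\Oo_{k,\Sigma})
\]
when the geometric part is replaced by its maximal pro-$p$-quotient. The splittings are given by the point $\infty$. Therefore every normalized $\varphi$ factors through $\pi_1(\mathcal U)$.

Let $c\in B$. We pull back the $\Gamma$-covering of $\mathcal U$ to $\Oo_{k,\Sigma}[[z-c]][1/(z-c)]$ and adjoin $u=\sqrt[p]{z-c}$. This removes the ramification along $z=c$, by Lemma~\ref{h1}. By purity, the resulting covering is \'etale over $\Oo_{k,\Sigma}[[u]]$, hence comes from $\Oo_{k,\Sigma}$. So the covering near $c$ is given by a homomorphism
\begin{equation}\label{cusp}
\mu_p\times G_\Sigma\longrightarrow\Gamma,\qquad(\zeta,\sigma)\longmapsto\xi_c(\zeta)\,\eta_c(\sigma),
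\end{equation}
where $\xi_c(\mu_p)$ is an inertia group at $c$.

\begin{lemma}\label{spec}
Let $\varphi$ be normalized, let $t\in L\smallsetminus B$, and let $\Pf$ be a prime of $L$ with decomposition group $G_\Pf\subset G_L$.
\begin{itemize}
\item[\rm (i)] If $\Pf\nmid p$ and $v_\Pf(t)<0$, then $\varphi_t$ is trivial on $G_\Pf$.
\item[\rm (ii)] If $\Pf$ lies over $v\in S_p$, if $\varphi$ is good at $v$ and if $t\in W_v(L_\Pf)$, then $\varphi_t$ is trivial on $G_\Pf$.
\item[\rm (iii)] If $\Pf\notin\Sigma$ and $v_\Pf(t-c)\leq0$ for all $c\in B$, then $\varphi_t$ is unramified at $\Pf$.
\item[\rm (iv)] If $\Pf\notin\Sigma$ and $v_\Pf(t-c)>0$, then the restriction of $\rho_t$ to $G_\Pf$ is conjugate to $\sigma\mapsto\xi_c(\kappa_{t-c}(\sigma))\,\eta_c(\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The closed disc $\{|z|\geq|t|\}$ over $L_\Pf$ contains no point of $B$. An \'etale $\mu_p$-covering of this disc is given by a unit $e(1+h)$ with $e\in L_\Pf^\times$, $|h|<1$ and $h(\infty)=0$. Since $\Pf\nmid p$, the function $1+h$ is a $p$-th power. So the covering is trivial if $\infty$ splits in it. A nontrivial $p$-group has a quotient of order $p$. Hence every \'etale Galois $p$-covering of the disc in which $\infty$ splits completely is trivial.

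(ii) A finite \'etale covering of $W_v$ which is generically trivial is trivial.

(iii) The point $t$ extends to a point of $\mathcal U$ with values in $\Oo_{L_\Pf}$.

(iv) The point $t$ defines a homomorphism $\Oo_{k,\Sigma}[[z-c]]\to\Oo_{L_\Pf}$. Now use (\ref{cusp}).
\end{proof}

\section{The relation rank of $\Gamma$}\label{coh}

For $\alpha\in H^2(\Gamma)$ let
\[
1\longrightarrow\mu_p\longrightarrow\Gamma_\alpha\longrightarrow\Gamma\longrightarrow1
\]
be the associated central extension. The pull-back of $\alpha$ along (\ref{cusp}) has three K\"unneth components. One lies in $H^2(G_\Sigma)$, and we denote the other two by
\[
\iota_c(\alpha)\in H^2(\mu_p),\qquad\psi_c(\alpha)\in\Hom(\mu_p\otimes G_\Sigma^{ab},\mu_p).
\]
The class $\iota_c(\alpha)$ vanishes if and only if $\xi_c$ lifts to $\Gamma_\alpha$. The pairing $\psi_c(\alpha)$ sends $(\zeta,\sigma)$ to the commutator of lifts of $\xi_c(\zeta)$ and $\eta_c(\sigma)$.

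\begin{proposition}\label{lift}
Assume that $\iota_c(\alpha)=0$ and $\psi_c(\alpha)=0$ for all $c\in B$. Then $\rho$ has a normalized lift $\tilde\rho\colon G_{k(z)}\to\Gamma_\alpha$. For every $v\in S_p$ there is an element $g_v\in\Gc$ such that $\tilde\rho\,\kappa_{g_v}^{-1}$ is good at $v$.
\end{proposition}

\begin{proof}
The obstruction to lifting $\rho$ is the class $\rho^*\alpha\in H^2(G_{k(z)},\mu_p)\subset\Br(k(z))$. It has no residue at the closed points of $U$. By assumption, its restriction to $k((z-c))$ comes from $\Br(k)$ for each $c\in B$, so it has no residue at $c$ either. Thus it lies in $\Br(\PP^1_k)=\Br(k)$. It vanishes at $\infty$, hence is zero, and a lift $\tilde\rho$ exists.

The class $\alpha$ comes from a finite quotient of $\Gamma$. So $\tilde\rho$ ramifies at only finitely many closed points of $U$, and there its inertia groups lie in $\mu_p$. After multiplication by the Kummer character of a polynomial, $\tilde\rho$ is unramified outside $B\cup\{\infty\}$. At $\infty$ it is then the Kummer character of $ez^j$ for some $e\in k^\times$ and some integer $j$. Dividing by the character of $e(z-a_1)^j$, we make $\tilde\rho$ normalized.

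Let $v\in S_p$. Over $\M(W_v)$ the map $\rho$ is trivial, so $\tilde\rho=\kappa_w$ there, with $w\in\M(W_v)^\times$. Over $\M(D_{v,i})$ the map $\rho$ factors through the group of the cyclic extension generated by $\sqrt[p]{f_i}$, and maps it onto an inertia group at $a_i$. Since $\iota_{a_i}(\alpha)=0$, there is a lift $\theta_i$ of $\rho$ over $\M(D_{v,i})$ which factors through the same cyclic group. We write $\tilde\rho=\theta_i\kappa_{w_i}$ with $w_i\in\M(D_{v,i})^\times$.

On the circle $W_v\cap D_{v,i}$ the function $f_i$ is a $p$-th power. Therefore $\theta_i$ is trivial over its function field, and $\kappa_w=\kappa_{w_i}$ there. The normal ramified $\mu_p$-coverings of $W_v$ and of the $D_{v,i}$ defined by $w$ and the $w_i$ thus glue to a $\mu_p$-covering of the rigid projective line. By rigid GAGA this covering is algebraic. We obtain $g\in k_v(z)^\times$ with $\kappa_g=\kappa_w$ over $\M(W_v)$ and $\kappa_g=\kappa_{w_i}$ over $\M(D_{v,i})$.

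Both $\tilde\rho$ and the $\theta_i$ are unramified outside $B$. So the order of $g$ at every point outside $B$ is divisible by $p$. Moreover $g$ is a $p$-th power in $k_v((1/z))$, because $\tilde\rho$ is normalized. Hence $g$ agrees, up to a $p$-th power, with an element $g_v\in\Gc$. The map $\tilde\rho\,\kappa_{g_v}^{-1}$ is trivial over $\M(W_v)$ and equals $\theta_i$ over $\M(D_{v,i})$, so it is good at~$v$.
\end{proof}

\begin{corollary}\label{infinite}
We have $h^1(\Gamma)=d$ and $h^2(\Gamma)\leq2d(n+1)+d\,[k:\Q]$. If $m$ is large, then $\Gamma$ is infinite.
\end{corollary}

\begin{proof}
The first statement is part of Lemma~\ref{h1}. The common kernel $H$ of the maps $\iota_c$ and $\psi_c$ has codimension at most $2d(n+1)$ in $H^2(\Gamma)$. For $\alpha\in H$, a normalized lift $\tilde\rho$ is unique up to a character from $\Gc$. Given $\tilde\rho$, the element $\nu(g_v)$ is unique by Lemma~\ref{h1}. We obtain a map
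\[
H\longrightarrow\Big(\prod_{v\in S_p}\F_p^d\Big)\Big/\text{diagonal},\qquad\alpha\longmapsto(\nu(g_v))_v,
\]
which is linear because lifts can be multiplied in the Baer sum. If $\alpha$ is in its kernel, then for any one $v$ the lift $\tilde\rho\,\kappa_{g_v}^{-1}$ is normalized and good at all primes of $S_p$. It therefore factors through $\Gamma$, and $\alpha=0$. This proves the bound.

By (\ref{few}), we have $h^2(\Gamma)\leq d^2/4$ for large $m$. The theorem of Golod and \v Safarevi\v c (\cite{NSW}, (3.9.7)) shows that $\Gamma$ is infinite.
\end{proof}

From now on $m$ is fixed, and so large that $\Gamma$ is infinite.

\section{Enlarging the unit group}\label{units}

Let $L|k$ be a finite extension with unit group $E_L$. We write the Hilbert symbols $(\ ,\ )_\Pf$ of degree $p$ additively. For $\Pf\nmid p$ let $\ell_\Pf\in\Hom(E_L,\mu_p)$ be the Frobenius element of $\Pf$ in $L(\sqrt[p]{E_L})|L$. With a suitable normalization of the symbols, the reciprocity law reads
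\begin{equation}\label{rec}
\sum_{\Pf\nmid p}v_\Pf(\gamma)\,\ell_\Pf(\varepsilon)+\sum_{\Pf\mid p}(\varepsilon,\gamma)_\Pf=0\qquad(\varepsilon\in E_L,\ \gamma\in L^\times).
\end{equation}
For a prime $v\in S_p$ of $k$ we put
\[
U_v(L)=\prod_{\Pf\mid v}\Oo_{L_\Pf}^\times/\Oo_{L_\Pf}^{\times p},
\]
and we denote by $R_v(L)$ the dimension of the image of $E_L$ in $U_v(L)$.

\begin{proposition}\label{base}
For every integer $R$ there is a finite extension $L|k$ such that
\begin{itemize}
\item[\rm (i)] the class number of $L$ is prime to $p$,
\item[\rm (ii)] all primes in $T\cup S_p$ split completely in $L|k$,
\item[\rm (iii)] the map $G_L\to G_\Sigma$ is surjective,
\item[\rm (iv)] $R_v(L)\geq R$ for all $v\in S_p$.
\end{itemize}
\end{proposition}

\begin{proof}
The field $k$ satisfies (i)--(iii). Let $L$ be any field satisfying (i)--(iii), and let $v\in S_p$. We construct a cyclic extension $L'|L$ of degree $p$ which again satisfies (i)--(iii), and for which $R_v(L')>R_v(L)$ unless $E_L\to U_v(L)$ is surjective. In the latter case $R_v(L)\geq[L:k]$. By (ii), none of the numbers $R_v$ decreases in such a step. So the proposition follows by iteration.

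Choose $\varepsilon\in E_L$ which is not a $p$-th power. As $L$ is totally imaginary and satisfies (i), the extension $L(\sqrt[p]\varepsilon)|L$ ramifies at some prime above $p$. Hence the linear form $u\mapsto\sum_{\Pf\mid p}(\varepsilon,u_\Pf)_\Pf$ on $\prod_{w\in S_p}U_w(L)$ is nonzero. Choose $u$ outside its kernel. If $E_L\to U_v(L)$ is not surjective, we also require that the $v$-component of $u$ lies outside the image of $E_L$. This is possible, since a vector space is not the union of two proper subspaces.

By Dirichlet's theorem for ray classes there are $\pi_1,\pi_2\in\Oo_L$, generating distinct prime ideals outside $T\cup\Sigma$, such that $\pi_1$ has image $u$ and $\pi_1\pi_2$ is a local $p$-th power at all primes in $T\cup S_p$. We put $L'=L(\sqrt[p]{\pi_1\pi_2})$. Then (ii) holds for $L'$, and $L'|L$ ramifies exactly at $(\pi_1)$ and $(\pi_2)$. These primes lie outside $\Sigma$, which gives (iii).

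By (\ref{rec}), we have $\ell_{(\pi_1)}(\varepsilon)\neq0$, so $\varepsilon$ is not a norm from $L'$. Chevalley's formula (\cite{La}, Ch.~13, Lemma 4.1)
\[
\#\,\mathrm{Cl}(L')^{\Gal(L'|L)}=\frac{p\cdot\#\,\mathrm{Cl}(L)}{(E_L:E_L\cap N_{L'|L}L'^\times)}
\]
shows that the group on the left has order prime to $p$. Therefore the class number $h$ of $L'$ is prime to $p$.

Finally, $(\pi_1)$ is the $p$-th power of an ideal of $L'$. Hence $\pi_1^h$ is a unit of $L'$ times a $p$-th power. The map $U_v(L)\to U_v(L')$ is injective by (ii). Our choice of $u$ now gives the assertion on $R_v(L')$.
\end{proof}

\section{Review of prime values of linear forms}\label{review}

Kai has extended the theorem of Green, Tao and Ziegler on linear patterns of primes to number fields. We need only the following qualitative case, for localized rings of integers.

\begin{theorem}[Kai \cite{Ka}]\label{kai}
Let $L$ be a number field, $S_0$ a finite set of primes of $L$, and $B\subset\Oo_{L,S_0}$ a finite set. For each $\Pf\in S_0$ let a nonempty open subset of $L_\Pf^2$ be given. Then there is a pair $(x,y)\in\Oo_{L,S_0}^2$, lying in all these open sets, such that the elements $x-cy$, $c\in B$, generate pairwise distinct nonzero prime ideals of $\Oo_{L,S_0}$.
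\end{theorem}

There is no local obstruction at the primes outside $S_0$, since all the forms take the value $1$ at $(1,0)$.

\section{Existence of a complete specialization}\label{exist}

For a finite set $S$ of primes of $L$ not dividing $p$, let $M_S$ be the maximal $p$-extension of $L$ which is unramified outside $S$ and has ramification index at most $p$ at the primes in $S$. It exists because tame inertia groups are procyclic.

\begin{theorem}\label{iso}
There are a finite extension $L|k$, a point $t\in L\smallsetminus B$ and a finite set $S$ of primes of $L$ not dividing $p$ such that the following hold.
\begin{itemize}
\item[\rm (i)] The primes in $T$ split completely in $L|k$, and $\rho_t$ is trivial on the decomposition groups of their prolongations.
\item[\rm (ii)] Every prime in $S$ ramifies in $L\big(\sqrt[p]{f_1(t)},\dots,\sqrt[p]{f_d(t)}\big)|L$.
\item[\rm (iii)] $\rho_t$ induces an isomorphism $\Gal(M_S|L)\stackrel{\sim}{\to}\Gamma$.
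\end{itemize}
\end{theorem}

\begin{proof}
Put $N=[k:\Q]$ and take $L$ as in Proposition~\ref{base}, with
\[
R>dN(N+2)+(2d+1)n.
\]
We write $V=\Hom(E_L,\mu_p)$, so that $\dim V\geq R$.

\medskip\noindent
{\it Step 1: the primes above $p$.} Let $v\in S_p$. For each prime $\Pf\mid v$ of $L$ we have $L_\Pf=k_v$, and the forms $(\,\cdot\,,u)_\Pf$ with $u\in k_v^\times$ make up a subspace of $V$ of dimension at most $N+2$. Since the Hilbert symbol is nondegenerate, the sum of these subspaces over all $\Pf\mid v$ has dimension $R_v(L)\geq R$. We can therefore choose successively, for $v\in S_p$ and $i=1,\dots,d$, distinct primes $\Pf_{v,i}\mid v$ and elements $u_{v,i}\in k_v^\times$ such that the forms
\[
\omega_{v,i}=(\,\cdot\,,u_{v,i})_{\Pf_{v,i}}\in V
\]
are linearly independent.

Given exponents $e_{v,i}\in\F_p$, we choose $t_{v,i}\in A_{v,i}$ with $t_{v,i}-a_i\equiv u_{v,i}^{e_{v,i}}$ modulo $p$-th powers. We put $(x_\Pf,y_\Pf)=(t_{v,i},1)$ for $\Pf=\Pf_{v,i}$, and $(x_\Pf,y_\Pf)=(1,0)$ for all other primes $\Pf\mid p$. By (\ref{annulus}), the form
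\[
\lambda_{v,i}=\sum_{\Pf\mid v}(\,\cdot\,,x_\Pf-cy_\Pf)_\Pf\in V
\]
is the same for $c=a_i$ and for $c=b_i$, namely
\[
\lambda_{v,i}=e_{v,i}\,\omega_{v,i}+\sum_{j\neq i}(\,\cdot\,,a_j-a_i)_{\Pf_{v,j}}.
\]
We evaluate the $\lambda_{v,i}$ on a family of units dual to the $\omega_{v,i}$. The determinant of the resulting matrix has degree at most one in each $e_{v,i}$, and the product of all $e_{v,i}$ occurs in it with coefficient $1$. Such a polynomial does not vanish at all points over $\F_p$. So we may fix the $e_{v,i}$ such that the $\lambda_{v,i}$ are linearly independent.

\medskip\noindent
{\it Step 2: auxiliary primes.} Let $\sigma_1,\dots,\sigma_n$ be a basis of $\Gal(k_\Sigma^{el}|k)$; note that $n\geq1$. By Proposition~\ref{base}\,(iii), there are elements of $G_L$ restricting to $\sigma_j$. Their images in $V=\Gal(L(\sqrt[p]{E_L})|L)$ form an affine subspace of dimension at least $R-n>dN+2dn$. Using \v Cebotarev's theorem, we choose successively distinct primes
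\[
\Qf_{c,j}\notin T\cup\Sigma\qquad(c\in B,\ j=1,\dots,n)
\]
of $L$ such that
\begin{itemize}
\item[(a)] the Frobenius element of $\Qf_{c,j}$ restricts to $\sigma_j$,
\item[(b)] the forms $\ell_{\Qf_{c,j}}$ and $\lambda_{v,i}$, taken together, are linearly independent.
\end{itemize}

\medskip\noindent
{\it Step 3: the point $t$.} Let $S_0$ consist of the primes of $L$ in $T\cup\Sigma$ and of the $\Qf_{c,j}$. We apply Theorem~\ref{kai}, asking that $(x,y)$ be close
\begin{itemize}
\item to $(x_\Pf,y_\Pf)$ at the primes $\Pf\mid p$,
\item to $(1,0)$ at the other primes in $T\cup\Sigma$,
\item to $(c+\varpi,1)$ at $\Qf_{c,j}$, where $\varpi$ is a local uniformizer.
\end{itemize}
Let $\Pf_c\notin S_0$ be the prime given by $x-cy$. As these primes are distinct, $y\neq0$, and $x$ and $y$ are coprime outside $S_0$. We put
\[
t=x/y,\qquad S=\{\Pf_c\mid c\in B\}\cup\{\Qf_{c,j}\mid c\in B,\ 1\leq j\leq n\}.
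\]
If the approximations are good enough, we have the following.
\begin{itemize}
\item At $\Pf\mid v\in S_p$, the point $t$ lies in $W_v$, and $x-cy\equiv x_\Pf-cy_\Pf$ modulo $p$-th powers for all $c\in B$.
\item At the other primes in $T\cup\Sigma$, the valuation of $t$ is negative and all $x-cy$ are units.
\item Outside $\Sigma$, the element $t-c$ has positive valuation exactly at $\Pf_c$ and at the $\Qf_{c,j}$. There its valuation is $1$, and $t-c'$ is a unit for $c'\in B$, $c'\neq c$.
\end{itemize}
The last point gives (ii). By Lemma~\ref{spec}, statement (i) holds and $\rho_t$ factors through $G:=\Gal(M_S|L)$. By Lemma~\ref{spec}\,(iv), the image of $\rho_t$ contains an inertia group of each $a_i$. By Lemma~\ref{h1}, these groups generate $\Gamma$ modulo its Frattini subgroup. So $G\to\Gamma$ is surjective.

\medskip\noindent
{\it Step 4: injectivity.} Assume that the kernel is nontrivial. Then it has a subgroup of index $p$ which is closed and normal in $G$. We obtain a class $\alpha\in H^2(\Gamma)$, possibly zero, and a \emph{surjective} lift
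\[
\phi\colon G\longrightarrow\Gamma_\alpha
\]
of $\rho_t$.

The inertia group of $\Qf_{c,j}$ in $G$ has order $p$. Its decomposition group is abelian, because the norm of $\Qf_{c,j}$ is congruent to $1$ modulo $p$. By Lemma~\ref{spec}\,(iv), after conjugation, $\rho_t$ maps the inertia group onto $\xi_c(\mu_p)$. It maps a suitable Frobenius lift to $\eta_c(\sigma)$, where $\sigma\in G_\Sigma$ restricts to $\sigma_j$ by (a). Applying $\phi$, we see that $\iota_c(\alpha)=0$ and that $\psi_c(\alpha)$ vanishes on $\mu_p\otimes\sigma_j$. This holds for all $j$, so $\psi_c(\alpha)=0$.

Let $\tilde\rho$ and $g_v$ be as in Proposition~\ref{lift}. Both $\phi$ and $\tilde\rho_t$ lift $\rho_t$. Hence
\[
\phi=\tilde\rho_t\,\kappa_\gamma\qquad\text{for some }\gamma\in L^\times.
\]
By Lemma~\ref{spec}\,(i) and (iii), $\tilde\rho_t$ is unramified outside $S\cup S_p$. So the valuations of $\gamma$ outside $S\cup S_p$ are divisible by $p$. At a prime $\Pf\mid v\in S_p$ we have $\tilde\rho_t=\kappa_{g_v(t)}$ by Lemma~\ref{spec}\,(ii). As $\phi$ is unramified at $\Pf$, the element $\gamma g_v(t)$ has trivial Hilbert symbol with all local units. The exponents of $g_v$ add up to zero, so $g_v(t)$ is the corresponding product of the $x-cy$, up to a $p$-th power. Therefore
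\[
\sum_{\Pf\mid p}(\,\cdot\,,\gamma)_\Pf=-\sum_{v,i}\nu_i(g_v)\,\lambda_{v,i}\qquad\text{in }V.
\]

We put
\[
m_c=v_{\Pf_c}(\gamma),\qquad\delta=\gamma\prod_{c\in B}(x-cy)^{-m_c}.
\]
The valuations of $\delta$ are divisible by $p$, except possibly at $S_p$ and at the $\Qf_{c,j}$. The reciprocity law (\ref{rec}) for $\delta$ reads
\[
\sum_{c,j}v_{\Qf_{c,j}}(\delta)\,\ell_{\Qf_{c,j}}=\sum_{v,i}\big(\nu_i(g_v)+m_{a_i}+m_{b_i}\big)\,\lambda_{v,i}.
\]
By (b), all coefficients vanish modulo $p$. Thus $\kappa_\delta$ is unramified outside $S_p$, and
\[
\nu_i(g_v)=-(m_{a_i}+m_{b_i})\quad\text{in }\F_p\quad\text{for all }v\text{ and }i.
\]
Summing over $i$ gives $\sum_c m_c\equiv0\bmod p$. So $g=\prod_c(z-c)^{m_c}$ lies in $\Gc$, and $\nu(gg_v)=0$ for all $v$. By Lemma~\ref{h1}, the normalized lift
\[
\rho'=\tilde\rho\,\kappa_g=(\tilde\rho\,\kappa_{g_v}^{-1})\,\kappa_{gg_v}
\]
is good at every $v\in S_p$. It therefore factors through $\Gamma$, that is, $\rho'=\tau\circ\rho$ for a homomorphic section $\tau\colon\Gamma\to\Gamma_\alpha$.

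We have $\delta\equiv\gamma/g(t)$ modulo $p$-th powers, hence $\phi=\rho'_t\,\kappa_\delta$. At the primes above $p$, the map $\phi$ is unramified and $\rho'_t$ is trivial by Lemma~\ref{spec}\,(ii). So $\kappa_\delta$ is everywhere unramified. As $L$ is totally imaginary of class number prime to $p$, this character is trivial. Thus $\phi=\tau\circ\rho_t$ has image $\tau(\Gamma)\neq\Gamma_\alpha$, which contradicts its surjectivity.
\end{proof}

\section{Proof of Theorems 1, 2 and 3}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$, $t$ and $S$ be as in Theorem~\ref{iso}, and put
\[
K=L\big(\sqrt[p]{f_1(t)},\dots,\sqrt[p]{f_d(t)}\big).
\]
The characters $\kappa_{f_i(t)}$ factor through $\rho_t$, so $K\subset M_S$. Each prime in $S$ already has ramification index $p$ in $K|L$. Hence $M_S|K$ is unramified. Conversely, $K_\varnothing(p)$ is Galois over $L$, because $K$ is. It is a $p$-extension of $L$ with the same ramification indices as $K|L$, so it lies in $M_S$. We conclude that
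\[
K_\varnothing(p)=M_S.
\]
By Theorem~\ref{iso}\,(iii) and Corollary~\ref{infinite}, this field has infinite degree over $K$. By Theorem~\ref{iso}\,(i) and (iii), every prime in $T$ splits completely in $M_S|k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cyclo}]
The top $k$ of the $p$-class field tower of $\Q(\mu_p)$ is a totally imaginary number field of class number prime to $p$. Apply Theorem~\ref{main} to $k$ and to its primes above $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Choose a prime number $q\equiv-1\bmod 8\prod_{\ell\in T}\ell$. The field $k=\Q(\sqrt{-q})$ has odd class number by genus theory, and all primes in $T$ split in it. Apply Theorem~\ref{main} with $p=2$ to $k$ and to its primes above $T$.
\end{proof}

\end{document}
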